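# Red bonds and the crossover between strong and weak disorder: rigorous scaling for optimal paths and directed/undirected polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In strong disorder the weight of a minimal path is set by its heaviest bond (the Max principle). Scaling arguments predict that this ceases to be true when the number $n_{\rm red}$ of red bonds of the associated percolation problem reaches the disorder strength $S$. We prove such a criterion for every minimal path problem, in any dimension. The principle holds if $n_{\rm red}\ln\ell\ll S$, where $\ell$ bounds the path length, and it fails if $n_{\rm red}\gg S$. For optimal paths around a two-dimensional torus we remove the logarithm and determine the crossover length up to constants. For directed and undirected polymers with a fixed end the logarithm is necessary, and the predicted power laws do not describe the Max principle. It survives up to lengths exponential in $S$, and its crossover function is exactly the percolation probability. Finally, all optimal paths of a lattice with $N$ sites collapse onto the minimum spanning tree at $S=N^{1/2+o(1)}$, in every dimension $\mathcal D\ge2$. This settles a disagreement between theory and simulation.

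## I. Introduction

*Minimal paths* describe polymers in random media, flow through porous materials and routing in networks. The bonds of a graph carry independent positive weights with a common distribution $F$, and one looks for the admissible path of least total weight $W_{\rm opt}$. Three choices of admissible paths have received most attention:

1. *Optimal paths*, which span a sample or join two of its nodes.
2. *Directed polymers* (DPRM), which are directed paths of given length from the origin.
3. *Undirected polymers* (UPRM), which are self-avoiding walks of given length from the origin.

In the strong disorder (SD) limit one bond accounts for the whole weight, and the problem reduces to percolation [1]. At finite disorder, large systems cross over to weak disorder (WD). This crossover has been studied by scaling arguments and simulations for optimal paths [2,3], directed polymers [4] and undirected polymers [5].

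Villarrubia-Moreno and Córdoba-Torres [6] unified these studies. They assumed that $W_{\rm opt}$ is approximately the sum of the weights of the red (singly connected) bonds, neglecting the blobs between them and the paths outside the first spanning cluster. They obtained crossover lengths $S^{\nu}$, $S^{\nu_\parallel}$ and $S^{\nu d_{\rm opt}}$ for the three problems. Here $\nu$ and $\nu_\parallel$ are the isotropic and directed percolation exponents, and $d_{\rm opt}$ is the fractal dimension of the polymer. They left open two disagreements, one with Ref. [4] and one with the simulations of global transport in Ref. [7].

The closest rigorous results known to us concern other settings. Eckhoff *et al.* [8] related the optimal weight on the complete graph to invasion percolation. Aldous [9] characterized, for exponential weights on any graph, when the heaviest bond of the optimal path is negligible. Garban, Pete and Schramm [10] constructed the planar scaling limit of the minimum spanning tree, which corresponds to $S=\infty$.

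In this work we prove a red-bond criterion without neglecting any bond or path. We then show that it leads to different crossover laws for spanning paths and for polymers with a fixed end. All results are analytical.

The article is organized as follows. Section II specifies the disorder. Section III bounds the gap between the two heaviest bonds, and Sec. IV derives the criterion. Optimal paths are discussed in Sec. V, and polymers and global transport in Sec. VI. Section VII contains our conclusions.

## II. On disorder

We give each bond $e$ an independent *label* $U_e$, uniform on $(0,1)$, and the weight

$$w_e=Q(U_e),\qquad Q(u)=F^{-1}(u)=e^{S\psi(u)}.\tag{1}$$

The function $\psi$ is fixed and continuously differentiable, with $\psi'\ge c_0>0$. Thus

$$Q(u)/Q(v)\le e^{-c_0S(v-u)}\qquad(u<v).\tag{2}$$

All seven families of Ref. [6] have this form. In the table, $\Phi$ is the standard normal distribution function.

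| Family | $S$ | $\psi(u)$ |
|---|---|---|
| Weibull | $1/k$ | $\ln[-\ln(1-u)]$ |
| log-normal | $\sigma$ | $\Phi^{-1}(u)$ |
| Pareto | $1/b$ | $-\ln(1-u)$ |
| log-Cauchy | $\gamma$ | $-\cot\pi u$ |
| inverse | $a$ | $u$ |
| polynomial | $1/\alpha$ | $\ln u$ |
| Dagum (fixed $\beta$) | $1/\chi$ | $-\ln(u^{-1/\beta}-1)$ |

The disorder function of Chen *et al.* [3] equals $A=Sp_c\psi'(p_c)$, and that of Ref. [6] is asymptotic to $A/\ln2$. Both are proportional to $S$.

Below, $c$ and $C$ are positive constants independent of $S$ and of the system size.

## III. Theoretical considerations (arbitrary minimal paths)

We consider a finite set of bonds and any nonempty family of *admissible paths*. Each is a nonempty set of at most $\ell$ bonds, with $\ell\ge2$. No geometry is assumed, so the three problems above are included.

A set of bonds *spans* if it contains an admissible path. Its *red bonds* are those whose removal prevents it from spanning. Let $\omega_p=\{e:U_e\le p\}$ be the set of bonds open at level $p$. We define:

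- $p_*$, the first level at which $\omega_p$ spans, and $e_*$, the bond with label $p_*$;
- $w_{\max}=Q(p_*)$, the bottleneck weight;
- $n_{\rm red}\ge1$, the number of red bonds of $\omega_{p_*}$;
- $p_-$, the first level $p\ge0$ at which $\omega_p\cup\{e_*\}$ spans.

Thus $p_*$ and $p_-$ are the two largest labels on the optimal path of the SD limit, and

$$w_{\max}\le W_{\rm opt}\le w_{\max}+\ell\,Q(p_-).\tag{3}$$

For a sequence of systems, we say that the *Max principle holds* if $W_{\rm opt}/w_{\max}\to1$ in probability. The heaviest bond of the optimal path then carries almost all of its weight.

The main difficulty is that the second heaviest bond may lie in a blob. The next lemma shows that the red bonds nevertheless determine the gap $p_*-p_-$.

**Lemma 1.** *For every integer $K\ge1$, every $0<\delta<1$ and every $0<p<p'<1$,*

$$\mathbf P\{n_{\rm red}>K,\ p_-\le(1-\delta)p_*\}\le(1-\delta)^K,\tag{4}$$

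$$\mathbf P\{n_{\rm red}\le K,\ p_-\ge(1-\delta)p_*\}\le K\delta,\tag{5}$$

$$\mathbf P\{n_{\rm red}\le K,\ p\le p_*\le p'\}\le K\ln(p'/p).\tag{6}$$

*Proof.* Given $p_*$, $e_*$ and the set $\omega_{p_*}$, the labels of the other open bonds are independent and uniform on $(0,p_*)$. The red bonds are determined by this conditioning, and all of them except $e_*$ have labels at most $p_-$. This gives Eq. (4).

For Eq. (5) we resample one label, as in the isolation lemma [11]. Let $u_e^-$ be the spanning level when $e$ is forced open. Let $u_e^+$ be the spanning level when $e$ is deleted, with $u_e^+=1$ if no admissible path avoids $e$. Neither depends on $U_e$, and

$$p_*=\min\{u_e^+,\max(u_e^-,U_e)\}.$$

Hence $e$ is a red bond of $\omega_{p_*}$ exactly when $\max(u_e^-,U_e)<u_e^+$. It equals $e_*$ exactly when $u_e^-<U_e<u_e^+$, and then $p_-=u_e^-$.

If $u_e^-<u_e^+$, let $\Omega_e$ consist of $e$ and all other bonds with labels below $u_e^+$. This set spans, and its number $k_e$ of red bonds does not depend on $U_e$. When $e$ is red in $\omega_{p_*}$ we have $\Omega_e\supset\omega_{p_*}$, which has two consequences.

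First, $k_e\le n_{\rm red}$, because enlarging a spanning set cannot create red bonds. Second, every red bond $f$ of $\omega_{p_*}$ with $u_f^+\ge u_e^+$ is also red in $\Omega_e$. Among the red bonds with $k_e\le K$, take the one with the smallest $u_e^+$. The second property then shows that *at most $K$ red bonds have $k_e\le K$*.

Now fix all labels except $U_e$, and suppose that $u_e^-<u_e^+$ and $k_e\le K$. The event in Eq. (5) with $e_*=e$ requires

$$u_e^-<U_e\le\min\{u_e^+,\ u_e^-/(1-\delta)\}.$$

This interval has length at most $\delta u_e^+$, while $e$ is red with conditional probability $u_e^+$. The probability in Eq. (5) is therefore at most

$$\delta\sum_e\mathbf P\{e\text{ is red},\ k_e\le K\}\le K\delta.$$

Equation (6) is a form of the Russo–Coniglio relation [12]. The probability that $e_*=e$, $p_*\in du$ and $n_{\rm red}\le K$ is $du/u$ times the probability that $\omega_u$ spans with at most $K$ red bonds, one of which is $e$. The sum over $e$ is at most $K\,du/u$. ∎

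For a bare chain of $K$ bonds, the probability in Eq. (5) is $(K-1)\delta+O(\delta^2)$. Blobs of any size and shape thus leave near ties essentially no more likely than in the chain model of Ref. [6].

## IV. Red-bond criterion

**Theorem 1.** *Consider any sequence of minimal path problems with $S\to\infty$, in which $p_*$ stays away from $0$ and $1$ in probability. With all limits taken in probability:*

*(i) if $n_{\rm red}\ln\ell/S\to0$, then $W_{\rm opt}/w_{\max}\to1$;*

*(ii) if $n_{\rm red}/S\to\infty$, then $W_{\rm opt}/w_{\max}\to\infty$.*

*Proof of (i).* Let $0<\epsilon<1$. By Eqs. (2) and (3), $W_{\rm opt}>(1+\epsilon)w_{\max}$ forces $p_*-p_-<\ln(\ell/\epsilon)/(c_0S)$. Equation (5) then gives, for every $u_0>0$,

$$\mathbf P\{W_{\rm opt}>(1+\epsilon)w_{\max}\}\le\mathbf P\{p_*<u_0\}+\mathbf P\{n_{\rm red}>K\}+\frac{K\ln(\ell/\epsilon)}{c_0u_0S}.\tag{7}$$

Take $K=\lfloor\eta S/\ln\ell\rfloor$ and pass to the limit along the sequence. Then let $\eta\to0$, and finally $u_0\to0$.

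*Proof of (ii).* Adding up the red bonds is not enough, since the optimal path can avoid them by using bonds heavier than $w_{\max}$. We instead move a bounded number of labels, in the spirit of sprinkling [13].

Fix $B>1$ and a compact interval $I\subset(0,1)$. Let $c_1$ bound $\psi'$ on a neighborhood of $I$, and put

$$h=1/S,\qquad k=\lceil Be^{2c_1}\rceil,\qquad M=2+c_0^{-1}\ln B,\qquad q_j=jh.$$

Suppose that $S$ is large, $p_*\in I$ and $W_{\rm opt}\le Bw_{\max}$. All labels on the optimal path are at most $p_*+(M-2)h$, and at most $k$ of them exceed $p_*-2h$. Choosing $j$ with $q_j+h<p_*\le q_j+2h$, we find that the following event occurs.

> $E_j$: the set $\omega_{q_j+h}$ does not span, but $\omega_{q_j+Mh}$ contains an admissible path with at most $k$ bonds outside $\omega_{q_j}$.

Condition on the sets $\omega_{q_j}$ and $\omega_{q_j+Mh}$. If such a path exists, select one by a fixed rule and let $Y$ be its set of bonds outside $\omega_{q_j}$. Condition also on all labels outside $Y$. The labels in $Y$ remain independent and uniform on $(q_j,q_j+Mh]$.

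The event $E_j$ is impossible unless $\omega_{q_j+h}\setminus Y$ fails to span, so assume that it fails. For $p\in[q_j,q_j+h]$, let $m(p)$ be the least number of bonds of $Y$ that must be added to $\omega_p\setminus Y$ to make it span. The function $m$ is nonincreasing and takes values in $\{1,\dots,k\}$. It is therefore constant on some subinterval $[t,t+3\eta]$, with $\eta=h/(3k)$.

Choose $Y'\subset Y$ attaining $m(t)$, and choose $e\in Y'$. With conditional probability at least $(3kM)^{-k}$:

- the labels of $Y'\setminus\{e\}$ lie in $(t,t+\eta)$;
- the label of $e$ lies in $(t+2\eta,t+3\eta)$;
- the labels of $Y\setminus Y'$ exceed $q_j+h$.

In that case $\omega_p$ does not span for $p<U_e$, because it contains fewer than $m(t+3\eta)$ bonds of $Y$. On the other hand, $\omega_{t+\eta}\cup\{e\}$ spans. Hence $p_*=U_e$ and $p_-\le t+\eta$. We conclude that

$$\mathbf P(E_j)\le(3kM)^k\,\mathbf P\{q_j<p_*\le q_j+h,\ p_*-p_-\ge\eta\}.$$

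The events on the right are disjoint for different $j$. Summing and using Eq. (4), we obtain

$$\mathbf P\{W_{\rm opt}\le Bw_{\max},\ p_*\in I\}\le(3kM)^k\left[\mathbf P\{n_{\rm red}\le K\}+e^{-K/(3kS)}\right].\tag{8}$$

Take $K=\lceil\lambda S\rceil$, pass to the limit, and let $\lambda\to\infty$. Since $B$ and $I$ are arbitrary, (ii) follows. ∎

## V. Results and discussion (optimal paths)

Theorem 1 reduces the crossover to a question about percolation alone. For a path spanning a lattice of side $L$, we have $\ln\ell=O(\ln L)$. If $n_{\rm red}$ is of order $L^{1/\nu}$ in probability, as percolation scaling asserts [12], the crossover length obeys

$$c\,(S/\ln S)^{\nu}\le L_\times\le C\,S^{\nu}.\tag{9}$$

By Eq. (6), the upper bound only needs $p_*-p_c=O(L^{-1/\nu})$.

In two dimensions neither the scaling hypothesis nor the logarithm is needed. We take an $L\times L$ torus, and as admissible paths the cycles with nonzero horizontal winding. The weights sit on the bonds of the square lattice or on the sites of the triangular lattice. In the latter case, read "site" for "bond".

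Let $\pi_4(r)$ be the critical probability that a bond has four alternating open and dual arms to distance $r$, and put $R_r=r^2\pi_4(r)$. We use three known facts.

- **(a)** There is $\kappa>0$ with $R_r\le C(r/r')^\kappa R_{r'}$ for $r\le r'$ [14]. On the triangular lattice, $R_r=r^{3/4+o(1)}$ [15].
- **(b)** The probability of an open cluster of diameter at least $L/4$ at level $1/2-\lambda/R_L$ tends to zero as $\lambda\to\infty$, uniformly in $L$. The same holds for dual clusters at level $1/2+\lambda/R_L$ [14]. Hence $p_*-1/2=O(1/R_L)$ in probability.
- **(c)** Allow the open arms to use labels up to $1/2+\Lambda/R_r$, and the dual arms to use labels down to $1/2-\Lambda/R_r$. The four-arm probability is then at most $C_\Lambda\pi_4(r)$ (near-critical stability [10,16]).

**Theorem 2.** *Let $L,S\to\infty$. In probability, $W_{\rm opt}/w_{\max}\to1$ if $R_L/S\to0$, and $W_{\rm opt}/w_{\max}\to\infty$ if $R_L/S\to\infty$.*

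*Proof.* By (b) and Eq. (6), $n_{\rm red}$ is at least of order $R_L$ in probability. The second statement then follows from Theorem 1(ii).

For the first statement, let $I_\lambda=[1/2-\lambda/R_L,\ 1/2+\lambda/R_L]$ for $\lambda\ge1$. Let $M_\lambda$ count the bonds with four alternating arms to distance $L/4$, the open ones with labels at most $\max I_\lambda$ and the dual ones with labels at least $\min I_\lambda$. Let $H_\lambda$ count those of these bonds whose own label lies in $I_\lambda$.

Put $r=\lfloor L\lambda^{-1/\kappa}/4\rfloor$. By (a), $\lambda/R_L\le C/R_r$, so (c) applies at radius $r$ and gives

$$\mathbf EM_\lambda\le CL^2\pi_4(r)\le C\lambda^{2/\kappa-1}R_L,\qquad \mathbf EH_\lambda\le C\lambda^{2/\kappa}.\tag{10}$$

If $r$ is of order one or zero, the bound on $H_\lambda$ follows directly from $H_\lambda\le2L^2$.

Let $\gamma$ be the optimal cycle of the SD limit. It is characterized by the property that, for any other admissible cycle, the heaviest bond of the symmetric difference lies outside $\gamma$. Its two largest labels are $p_*$ and $p_-$.

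Every $e\in\gamma$ has two open arms along $\gamma$. On each side it also has a dual arm with labels at least $U_e$. Otherwise planar duality would give a contractible circuit through $e$ made of bonds of $\gamma$ and bonds lighter than $e$. Rerouting $\gamma$ along this circuit would preserve the winding and contradict the characterization of $\gamma$. By the same argument, the dual arms of a red bond can be chosen closed at level $p_*$.

On the event $p_*\in I_{\lambda_0}$ we therefore have $n_{\rm red}\le M_{\lambda_0}$. Moreover, for $\lambda\ge\lambda_0$, at most $H_\lambda$ bonds of $\gamma$ have labels at least $\min I_\lambda$.

We now combine (b), Eq. (10), Markov's inequality and Eq. (5). The constants $\lambda_0$, $K$ and $\eta$ can be chosen so that, with probability as close to one as we wish,

$$p_*\in I_{\lambda_0},\qquad p_*-p_-\ge\eta/R_L,\qquad H_\lambda\le K\lambda^{1+2/\kappa}\ \text{ for all }\lambda=2^j\lambda_0,\ j\ge1.$$

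Put $x=c_0S/R_L$. Summing the weights along $\gamma$ with the help of Eq. (2) gives

$$\frac{W_{\rm opt}}{w_{\max}}-1\le H_{2\lambda_0}e^{-\eta x}+\sum_{j\ge1}H_{2^{j+1}\lambda_0}\,e^{-(2^j-1)\lambda_0x},$$

which tends to zero as $x\to\infty$. ∎

The crossover length is thus fixed, up to constants, by $L_\times^2\pi_4(L_\times)\asymp S$. On the triangular lattice this gives $L_\times=S^{4/3+o(1)}$, as predicted in Refs. [2,3,6].

## VI. Applications

### A. Directed and undirected polymers

We treat together the DPRM in $\mathcal D+1$ dimensions, $\mathcal D\ge1$, and the UPRM on $\mathbb Z^{\mathcal D}$, $\mathcal D\ge2$. The polymer starts at the origin and has length $\ell$. Let $\theta(p)$ be the probability of an infinite open path from the origin in the corresponding directed or isotropic percolation. As $\ell$ grows, $p_*$ increases to a limit $p_\infty$ with

$$\mathbf P\{p_\infty\le p\}=\theta(p).$$

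We use the exponential decay of the cluster radius below $p_c$ [17], and the fact that a half-space of $\mathbb Z^{\mathcal D}$ percolates for every $p>p_c$ [18].

**Theorem 3.** *Let $\ell,S\to\infty$ with $S^{-1}\ln\ell\to s\in[0,\infty)$. Define $p_s$ by $\psi(p_s)=\psi(p_c)+s$, with $p_s=1$ if there is no solution. Almost surely, $W_{\rm opt}/w_{\max}\to1$ if $p_\infty>p_s$, and $W_{\rm opt}/w_{\max}\to\infty$ if $p_\infty<p_s$. In particular, for every $\epsilon>0$ and $s>0$,*

$$\mathbf P\{W_{\rm opt}>(1+\epsilon)w_{\max}\}\longrightarrow\theta(p_s).\tag{11}$$

*Proof.* We first adapt an argument from invasion percolation [19]. Fix a rational $q>p_c$. Let $B_n$ be the box $[-n,n]^{\mathcal D}$ for the UPRM, or the region of times at most $n$ for the DPRM. Let $\gamma_n$ be a path in $B_n$ from the origin to the boundary that minimizes the largest label, selected by a fixed rule.

Given the labels in $B_n$, the endpoint of $\gamma_n$ starts an infinite $q$-open path outside $B_n$ with probability at least $c(q)>0$. By Lévy's zero–one law, this almost surely happens for some $n$.

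Suppose that $p_\infty>q$. The infinite path just constructed contains a label at least $p_\infty$, which must lie on $\gamma_n$. Every sufficiently long polymer reaches the boundary of $B_n$. Hence the largest label of $\gamma_n$ is exactly $p_\infty$, and $p_*=p_\infty$ for all large $\ell$. If $u<p_\infty$ bounds the other labels of $\gamma_n$, the first $\ell$ steps of the infinite path give

$$W_{\rm opt}\le w_{\max}+|\gamma_n|\,Q(u)+\ell\,Q(q),\qquad p_-\le\max(u,q).\tag{12}$$

When $p_\infty>p_s$ we can choose $q$ with $\psi(q)+s<\psi(p_\infty)$. Then $W_{\rm opt}/w_{\max}\to1$.

Next fix a rational $q<p_c$. By exponential decay and the Borel–Cantelli lemma, for all large $\ell$ no $q$-open path starting within distance $\ell$ of the origin has more than $(\ln\ell)^{\mathcal D+1}$ bonds. Every polymer thus contains at least $\ell^{1-o(1)}$ labels above $q$, and

$$W_{\rm opt}/w_{\max}\ge\exp\{S[\,s+\psi(q)-\psi(p_\infty)+o(1)\,]\}.$$

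When $p_\infty<p_s$, this diverges for $q$ close enough to $p_c$.

Finally, whenever $p_\infty>p_c$ it is the label of some bond. Its law therefore has no atom above $p_c$, and Eq. (11) follows. ∎

For the inverse distribution, the Max principle fails at length $e^{sa}$ with limiting probability $\theta(p_c+s)$, read as $1$ when $p_c+s\ge1$. The crossover is therefore exponential in the disorder strength.

For $s=0$ the limiting failure probability is at most $\theta(p_c)$. This vanishes for directed percolation [20], on the square lattice [18] and, by recent work [21], on $\mathbb Z^{\mathcal D}$ in every dimension. Hence **the Max principle holds with probability tending to one at every length polynomial in $S$**. This includes the lengths $S^{\nu_\parallel}$ and $S^{\nu d_{\rm opt}}$ at which Ref. [6] places its breakdown.

The reason is that the bottleneck stays near the fixed end, and $w_{\max}$ does not tend to the critical weight $Q(p_c)$. A similar effect is known on the complete graph [8]. By Eq. (12) the gap $p_*-p_-$ does not close, so Eq. (4) shows that $n_{\rm red}$ stays bounded in probability. Since Eq. (11) is positive for every $s>0$, the factor $\ln\ell$ in Theorem 1(i) cannot be replaced by one of smaller order.

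This also suggests an explanation, which we do not prove, of the disagreement between Refs. [4] and [6]. The law $n_{\rm red}\sim\ell^{1/\nu_\parallel}$ applies to samples that survive at criticality, and these are a vanishing fraction of all samples. The scaling variable of Ref. [4] contains that fraction as a factor.

### B. Global transport

Consider a box of $\mathbb Z^{\mathcal D}$ with side $L\ge2$ and $N=L^{\mathcal D}$ sites, $\mathcal D\ge2$. Let $G_\cup$ be the union of the optimal paths between all pairs of sites. It always contains the minimum spanning tree (MST).

For polynomial weights, Van Mieghem and Magdalena [7] observed that the transport collapses onto the MST below a value $\alpha_c\propto N^{-0.62}$ on the square lattice. The theory of Ref. [6] gives $N^{-3/8}$.

**Theorem 4.** *For $S\ge1$,*

$$1-e^{-cN/S^2}\le\mathbf P\{G_\cup\ne{\rm MST}\}\le C\,\frac{N\ln^4N}{S^2}.\tag{13}$$

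*Proof of the lower bound.* Take $cN$ plaquettes such that no bond touches two of them. For each, consider the following event. Its four labels lie in $(1/4,1/2)$, its three heaviest weights are within a factor $2$ of each other, and all other bonds touching it have labels above $1/2$.

These events are independent and have probability at least $c/S^2$. On each, the heaviest bond of the plaquette is not in the MST, yet it is the optimal path between its ends.

*Proof of the upper bound.* Call two bonds $e,f$ *parallel* at level $p$ if, after both are deleted, they join the same two distinct open clusters. This happens on a possibly empty interval of levels $[\tau_{ef},\sigma_{ef})$, which does not depend on $U_e$ or $U_f$. Let $Z$ be the expected number of ordered pairs with a nonempty interval.

Suppose that $e\in G_\cup\setminus{\rm MST}$. Let $f$ and $g$ be the heaviest and second heaviest bonds on the tree path between the ends of $e$. Then $U_g<U_f<U_e$ and $\tau_{ef}=U_g$. Since $e$ is optimal between its ends, $w_e\le w_f+Nw_g$. Equation (2) gives

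$$0<U_e-U_f\le\frac1{c_0S}\ln\!\left[1+Ne^{-c_0S(U_f-\tau_{ef})}\right].$$

Integrating over $U_e$ and $U_f$ and summing over pairs, we find

$$\mathbf P\{G_\cup\ne{\rm MST}\}\le\frac{Z}{(c_0S)^2}\int_0^\infty\ln(1+Ne^{-x})\,dx\le C\,\frac{Z\ln^2N}{S^2}.\tag{14}$$

It remains to prove $Z\le CN\ln^2N$. We fix a small $p_0>0$ and a $p_1<1$ close to one, and distinguish three kinds of pairs.

*Pairs with $\tau_{ef}<p_0$.* An end of $f$ lies in the $p_0$-cluster of an end of $e$. The mean cluster size is bounded, so these pairs contribute at most $CN$.

*Pairs with $\sigma_{ef}>p_1$.* At some level $p\ge p_1$ the two bonds join distinct clusters $\mathcal C$ and $\mathcal C'$. Remove $\mathcal C$ from the box and take the component containing $\mathcal C'$. The bonds leaving this component form a minimal cut. It contains $e$ and $f$, and its other bonds are closed at level $p_1$.

Plaquettes generate the cycles of the box, so a minimal cut is connected when bonds sharing a plaquette are declared adjacent [22]. At most $C^n$ minimal cuts of size $n$ therefore contain $e$. These pairs contribute at most

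$$CN\sum_{n\ge2}nC^n(1-p_1)^{n-2}\le C'N.$$

*Pairs with $p_0\le\tau_{ef}<\sigma_{ef}\le p_1$.* Independently of this condition, $U_e$ and $U_f$ both exceed $p_1$ with probability $(1-p_1)^2$. In that case $e$ and $f$ are among the $J(\mathcal C,\mathcal C')$ bonds joining two clusters that merge at level $\sigma_{ef}$. The contribution is at most

$$(1-p_1)^{-2}\ \mathbf E\sum_{\text{mergers in }[p_0,p_1]}J^2.\tag{15}$$

We bound $J$ by the fluctuation method of Aizenman, Kesten and Newman [23]. At a fixed level $p$, explore the cluster $\mathcal C$ of a site $v$ one bond at a time. Add $1-p$ for each open bond and $-p$ for each closed one. The sum is a martingale, and the exploration takes at most $2\mathcal D|\mathcal C|$ steps. By Hoeffding's inequality, the sum exceeds $2\sqrt{n\ln N}$ in modulus at step $n$ with probability at most $2N^{-8}$.

The same bound holds if we first condition on the cluster $\mathcal C'$ of another site $v'$, with $v\notin\mathcal C'$, and delete the bonds touching $\mathcal C'$. The two final sums differ by exactly $pJ(\mathcal C,\mathcal C')$. A union bound over $v$, $v'$ and $n$ shows that, except with probability $CN^{-5}$, all pairs of clusters satisfy

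$$J(\mathcal C,\mathcal C')^2\le\frac{32\mathcal D}{p^2}\,\min(|\mathcal C|,|\mathcal C'|)\ln N.\tag{16}$$

Just before a given bond opens at level $p$, the configuration is $p$-percolation conditioned on that bond being closed. The mergers violating Eq. (16) therefore contribute at most $CN\cdot N^2\cdot N^{-5}$ to Eq. (15).

Each site belongs to the smaller of two merging clusters at most $\log_2N$ times, because its cluster at least doubles each time. Hence $\sum\min(|\mathcal C|,|\mathcal C'|)\le N\log_2N$, and the remaining mergers contribute at most $CN\ln^2N$. ∎

Defining $\alpha_c$ as the value at which $G_\cup={\rm MST}$ has probability $1/2$, we obtain

$$c\,N^{-1/2}(\ln N)^{-2}\le\alpha_c\le C\,N^{-1/2}.\tag{17}$$

The exponent is $1/2$ in every dimension, so neither $0.62$ nor $3/8$ is its asymptotic value. It does not involve $\nu$, because a near tie among three bonds of a single plaquette is enough to leave the tree.

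## VII. Conclusions and further work

The red bonds decide the validity of the Max principle in every minimal path problem, up to a logarithm that is unavoidable in general. The resulting crossover does not follow a single power law:

- A spanning path in two dimensions crosses over at $L^2\pi_4(L)\asymp S$.
- A polymer with a fixed end crosses over at $\ln\ell\asymp S$, with the exact crossover function (11).
- The transport in a whole lattice leaves the MST earlier, at $N=S^{2+o(1)}$.

Several questions remain open. For spanning paths above two dimensions, Eq. (9) relies on the percolation scaling of $n_{\rm red}$, which we have not proved. Theorems 1–3 concern the weight of the path and not its shape. In particular, Theorem 3 does not exclude a change of polymer geometry at the lengths proposed in Refs. [5,6]; it shows that the Max principle does not mark such a change. Finally, we expect the logarithms in Eq. (13) to be removable.

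## References

[1] M. Cieplak, A. Maritan, and J. R. Banavar, Phys. Rev. Lett. **72**, 2320 (1994).

[2] M. Porto, N. Schwartz, S. Havlin, and A. Bunde, Phys. Rev. E **60**, R2448 (1999); Z. Wu *et al.*, Phys. Rev. E **71**, 045101(R) (2005).

[3] Y. Chen, E. López, S. Havlin, and H. E. Stanley, Phys. Rev. Lett. **96**, 068702 (2006).

[4] E. Perlsman and S. Havlin, Eur. Phys. J. B **43**, 517 (2005).

[5] R. Parshani, L. A. Braunstein, and S. Havlin, Phys. Rev. E **79**, 050102(R) (2009).

[6] D. Villarrubia-Moreno and P. Córdoba-Torres, arXiv:2406.15046 (2024).

[7] P. Van Mieghem and S. M. Magdalena, Phys. Rev. E **72**, 056138 (2005).

[8] M. Eckhoff, J. Goodman, R. van der Hofstad, and F. R. Nardi, arXiv:1512.06152 and arXiv:1512.06145.

[9] D. J. Aldous, ALEA **13**, 925 (2016).

[10] C. Garban, G. Pete, and O. Schramm, Ann. Probab. **46**, 3501 (2018); arXiv:1309.0269, Sec. 1.3.

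[11] K. Mulmuley, U. V. Vazirani, and V. V. Vazirani, Combinatorica **7**, 105 (1987); R. Beier and B. Vöcking, SIAM J. Comput. **35**, 855 (2006).

[12] L. Russo, Z. Wahrsch. Verw. Gebiete **56**, 229 (1981); A. Coniglio, J. Phys. A **15**, 3829 (1982).

[13] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich, and L. Russo, Commun. Math. Phys. **92**, 19 (1983).

[14] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[15] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[16] M. Damron, A. Sapozhnikov, and B. Vágvölgyi, Ann. Probab. **37**, 2297 (2009), Lemma 6.3.

[17] M. V. Menshikov, Sov. Math. Dokl. **33**, 856 (1986); M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[18] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chaps. 7 and 11.

[19] J. T. Chayes, L. Chayes, and C. M. Newman, Commun. Math. Phys. **101**, 383 (1985).

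[20] C. Bezuidenhout and G. Grimmett, Ann. Probab. **18**, 1462 (1990); G. Grimmett and P. Hiemer, in *In and Out of Equilibrium* (Birkhäuser, 2002).

[21] OpenAI, *No percolation at criticality on quasi-transitive graphs*, preprint (2026); see also *A new proof for $\theta(p_c)=0$*, arXiv:2612.32129.

[22] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[23] M. Aizenman, H. Kesten, and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987).
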